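\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Closed range Carleson embeddings]
{An elementary approach to Carleson-type embeddings with closed range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyakonov has determined the measures $\mu$ on the unit disk for which the embedding of the Hardy space $H^p$, or of the Bergman space $A^p$, into $L^q(\mu)$ has closed range. We give short proofs of both theorems for all $0<p,q<\infty$. The masses of $\mu$ are read off from the sharp pointwise estimate, and no isomorphic theory of Banach spaces is needed.
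\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $\D$ for the open unit disk and $\T$ for the unit circle; $m$ and $\sigma$ are length on $\T$ and area on $\D$, both normalized to have total mass $1$. For $0<p<\infty$, the {\it Hardy space} $H^p$ and the {\it Bergman space} $A^p$ consist of the holomorphic functions $f$ on $\D$ for which, respectively,
$$\|f\|_{H^p}^p:=\sup_{0<r<1}\int_\T|f(r\zeta)|^p\,dm(\zeta)
\qquad\text{or}\qquad
\|f\|_{A^p}^p:=\int_\D|f|^p\,d\sigma$$
is finite. The bounded holomorphic functions form $H^\infty$. The notation $x\asymp y$ means that $x/y$ stays between two positive constants.

A positive Borel measure $\mu$ on $\D$ is {\it $(p,q)$-Carleson} if $H^p\subset L^q(\mu)$. We are concerned with the case where this embedding has closed range. Measures concentrated on a finite set always have this property, and the other examples come from interpolation.

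An infinite sequence $\{z_n\}$ of distinct points of $\D$ is {\it interpolating} if every bounded sequence equals $\{f(z_n)\}$ for some $f\in H^\infty$. When $\sum_n(1-|z_n|)<\infty$, we let $B_n$ be the Blaschke product with zeros $\{z_k:k\ne n\}$. The following classical theorem is due to Carleson \cite{C}, Shapiro and Shields \cite{SS}, and Kabaila \cite{K}; see \cite[Chapter 9]{Du}.

\begin{thmA}
The sequence $\{z_n\}$ is interpolating if and only if $\sum_n(1-|z_n|)<\infty$ and $\inf_n|B_n(z_n)|>0$. In that case, for each $0<p<\infty$, the image of $H^p$ under the map $f\mapsto\{(1-|z_n|^2)^{1/p}f(z_n)\}$ is exactly $\ell^p$.
\end{thmA}

Our purpose is to give a simple proof of the next result, which is \cite[Theorem 1.1]{Dy}. Here $\delta_z$ is the unit mass at $z$.

\begin{thm}[Dyakonov]\label{thm:hardy}
Suppose that $0<p,q<\infty$ and that $\mu$ is a $(p,q)$-Carleson measure not concentrated on a finite set. Then these two conditions are equivalent:
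\par{\rm(i)} the embedding $H^p\hookrightarrow L^q(\mu)$ has closed range;
\par{\rm(ii)} $p=q$, and $\mu=\sum_na_n\delta_{z_n}$ for an interpolating sequence $\{z_n\}$ and masses $a_n\asymp1-|z_n|$.
\end{thm}

The method also yields the Bergman space counterpart, \cite[Theorem 1.3]{Dy}. Call $\mu$ {\it sampling for $A^p$} if $\|f\|_{L^p(\mu)}\asymp\|f\|_{A^p}$ for $f\in A^p$. Call a sequence $\{z_n\}$ of distinct points {\it $A^p$-interpolating} if the image of $A^p$ under $f\mapsto\{(1-|z_n|^2)^{2/p}f(z_n)\}$ is exactly $\ell^p$.

\begin{thm}[Dyakonov]\label{thm:bergman}
Suppose that $0<p,q<\infty$, that $A^p\subset L^q(\mu)$, and that $\mu$ is not concentrated on a finite set. Then these two conditions are equivalent:
\par{\rm(i)} the embedding $A^p\hookrightarrow L^q(\mu)$ has closed range;
\par{\rm(ii)} $p=q$, and either $\mu$ is sampling for $A^p$, or $\mu=\sum_na_n\delta_{z_n}$ for an $A^p$-interpolating sequence $\{z_n\}$ and masses $a_n\asymp(1-|z_n|)^2$.
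\end{thm}

Partial results in the Bergman case go back to Luecking \cite{L}, but the only proofs of the two theorems known to us are those of \cite{Dy}. Besides Theorem A, they use the following:
\begin{itemize}
\item the description of reverse Carleson measures in \cite{HMNO};
\item the isomorphisms $H^p\simeq L^p$ and $A^p\simeq\ell^p$, the classification of separable $L^q$ spaces, and the fact that $L^q$ contains no copy of $\ell^p$ when $p,q>2$ are distinct;
\item a characterization of the trace spaces that are stable under bounded multipliers, which for $A^p$ rests on a theorem of Schuster and Seip \cite{ScSe}.
\end{itemize}
None of these is used below. The main change is one of order. In \cite{Dy}, the masses $a_n$ are identified at the very end, once the sequence is known to be interpolating. We find them first, by testing the embedding and its inverse at a single point. After that, Theorem \ref{thm:hardy} takes a few lines, and Theorem \ref{thm:bergman} needs no theorem on interpolation at all.

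We keep two things from \cite{Dy}: the division into injective and non-injective embeddings, and the density argument showing that the latter are onto. The remaining devices are familiar in other contexts. Testing on $z^n$ is used for reverse Carleson inequalities in \cite[Section 2]{FHR} and \cite[Section 3]{DTV}. Dividing by $B_n$ is the usual way to prove necessity in interpolation theorems \cite{SS,Du}. Lemma \ref{lem:humps} is a gliding hump argument, of the kind found in \cite{KP}.

Section 2 contains two lemmas, of which only the first is needed for $H^p$. The theorems are proved in Sections 3 and 4. An appendix, which may be skipped, recalls a short known proof of Theorem A, so that the paper depends only on basic facts about $H^p$ and on the open mapping and closed graph theorems.

\section{Preliminaries}

Let $X$ be either $H^p$ or $A^p$, and put $\alpha=1$ in the first case and $\alpha=2$ in the second. For $w\in\D$, define
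$$k_w(z):=\frac{(1-|w|^2)^{\alpha/p}}{(1-\ov wz)^{2\alpha/p}}.$$
If $\varphi_w(z)=(w-z)/(1-\ov wz)$, then $|k_w|^p=|\varphi_w'|^\alpha$. By a change of variables, $f\mapsto(f\circ\varphi_w)k_w$ is an isometry of $X$. Since $|g(0)|\le\|g\|_X$ for $g\in X$, we obtain the standard pointwise estimate
\begin{equation}\label{eqn:point}
(1-|w|^2)^{\alpha/p}|f(w)|\le\|f\|_X,\qquad f\in X.
\end{equation}
It is sharp: $\|k_w\|_X=1$ and $k_w(w)=(1-|w|^2)^{-\alpha/p}$.

Suppose that $X\subset L^q(\mu)$, and call the embedding $J$. The measure $\mu$ is finite because $1\in X$, and $J$ is bounded by the closed graph theorem. If $J$ has closed range, the open mapping theorem gives a constant $M$ such that
\begin{equation}\label{eqn:lift}
\text{each $h\in J(X)$ equals $Jf$ for some $f$ with }\|f\|_X\le M\|h\|_{L^q(\mu)}.
\end{equation}
Both theorems hold in $F$-spaces \cite[Chapter 2]{R}, so exponents below $1$ are allowed.

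\begin{lem}\label{lem:atoms}
Assume that $\mu$ is not concentrated on a finite set, and that $J$ has closed range but is not injective. Then $\mu=\sum_na_n\delta_{z_n}$, where $a_n>0$, the $z_n$ are distinct, and $|z_n|\to1$. Moreover, with $d_n:=1-|z_n|^2$,
\par{\rm(a)} $a_n^{1/q}\asymp d_n^{\alpha/p}$;
\par{\rm(b)} the image of $X$ under $Tf:=\{d_n^{\alpha/p}f(z_n)\}$ is exactly $\ell^q$;
\par{\rm(c)} there are $f_n\in X$ with $f_n(z_n)=1$, $f_n(z_k)=0$ for $k\ne n$, and $\sup_nd_n^{-\alpha/p}\|f_n\|_X<\infty$.
\end{lem}

\begin{proof}
Take $F\in X$, $F\not\equiv0$, with $JF=0$. Then $\mu$ is concentrated on the zeros of $F$, so it has the stated form. If $F$ vanishes to order $l$ at $z_n$, then $F(z)/(z-z_n)^l$ belongs to $X$, is nonzero at $z_n$, and vanishes at the other $z_k$. Hence $J(X)$ contains the indicator function of each point $z_n$. These span a dense subspace of $L^q(\mu)$, so $J$ is onto.

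Applying \eqref{eqn:lift} to the indicator of $z_n$, we get $f_n$ with the values required in (c) and with $\|f_n\|_X\le Ma_n^{1/q}$. Now \eqref{eqn:point} and the boundedness of $J$ give
\begin{equation}\label{eqn:key}
d_n^{\alpha/p}\le\|f_n\|_X\le Ma_n^{1/q},
\qquad
a_n^{1/q}d_n^{-\alpha/p}\le\|k_{z_n}\|_{L^q(\mu)}\le\|J\|.
\end{equation}
This proves (a) and (c). In view of (a), statement (b) just says that $J(X)=L^q(\mu)$.
\end{proof}

\begin{lem}\label{lem:humps}
Let $X=A^p\subset L^q(\mu)$. If $|w_n|\to1$ and $\inf_n\|k_{w_n}\|_{L^q(\mu)}>0$, then there are $g_N\in A^p$, $N=1,2,\dots$, such that
$$\|g_N\|_{A^p}\asymp N^{1/p}\qquad\text{and}\qquad\|g_N\|_{L^q(\mu)}\asymp N^{1/q}.$$
\end{lem}

\begin{proof}
Let $(s,\nu)$ stand for either of the pairs $(p,\sigma)$ and $(q,\mu)$. For both pairs and all $n$, we have $c\le\int|k_{w_n}|^s\,d\nu\le C$ with fixed $c,C>0$. Also, $k_{w_n}\to0$ uniformly on compact subsets of $\D$.

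Fix $N$ and $\eps>0$, and put $r_0=0$. For $j=1,\dots,N$, first choose $u_j$ among the $k_{w_n}$ so that it is uniformly small on $\{|z|<r_{j-1}\}$, and then choose $r_j\in(r_{j-1},1)$ close to $1$. In this way we arrange that, for both pairs,
$$\int_{\D\setminus R_j}|u_j|^s\,d\nu<\eps,
\qquad\text{where }R_j:=\{r_{j-1}\le|z|<r_j\}.$$
Put $g_N=\sum_ju_j$ and $v=\sum_ju_j\mathbf 1_{R_j}$. The $R_j$ are disjoint, and $g_N-v=\sum_ju_j\mathbf 1_{\D\setminus R_j}$, so
$$(c-\eps)N\le\int|v|^s\,d\nu\le CN,
\qquad
\int|g_N-v|^s\,d\nu\le N^{s+1}\eps.$$
Take $\eps$ small enough, depending on $N$. Since $|x+y|^s\le2^s(|x|^s+|y|^s)$, it follows that $\int|g_N|^s\,d\nu\asymp N$, with constants independent of $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:hardy}}

If (ii) holds, the embedding $J$ is onto by Theorem A, and (i) follows.

Assume (i). We have $\|z^n\|_{H^p}=1$, while $\|z^n\|_{L^q(\mu)}\to0$ by dominated convergence. By \eqref{eqn:lift}, $J$ cannot be injective. So Lemma \ref{lem:atoms} applies, with $\alpha=1$.

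The function $f_1\not\equiv0$ vanishes at $z_2,z_3,\dots$, whence $\sum_n(1-|z_n|)<\infty$. By F.~Riesz's factorization theorem \cite[Chapter 2]{Du}, $f_n/B_n$ lies in $H^p$ and has the same norm as $f_n$. Evaluating it at $z_n$, we get from \eqref{eqn:point} that
$$\frac1{|B_n(z_n)|}\le d_n^{-1/p}\|f_n\|_{H^p}.$$
The right side is bounded, by part (c) of the lemma. Theorem A now shows that $\{z_n\}$ is interpolating and that $T(H^p)=\ell^p$. Part (b) says that $T(H^p)=\ell^q$, so $p=q$. Part (a) then reads $a_n\asymp1-|z_n|$. \qed

\section{Proof of Theorem \ref{thm:bergman}}

If (ii) holds, then $J$ is either bounded below or onto, and (i) follows. Assume (i).

\smallskip
{\it Case 1: $J$ is injective.} By \eqref{eqn:lift}, $\|f\|_{L^q(\mu)}\asymp\|f\|_{A^p}$ for $f\in A^p$. Lemma \ref{lem:humps} thus applies to any sequence with $|w_n|\to1$, and it gives $N^{1/q}\asymp N^{1/p}$. Hence $p=q$, and $\mu$ is sampling for $A^p$.

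\smallskip
{\it Case 2: $J$ is not injective.} Apply Lemma \ref{lem:atoms}, with $\alpha=2$. It suffices to show that $p=q$. Indeed, (b) then says that $\{z_n\}$ is $A^p$-interpolating, and (a) says that $a_n\asymp(1-|z_n|)^2$.

By \eqref{eqn:key}, $\|k_{z_n}\|_{L^q(\mu)}\ge1/M$. Lemma \ref{lem:humps} and the boundedness of $J$ give $N^{1/q}=O(N^{1/p})$, so $p\le q$.

For the reverse inequality, let $D_n$ be the disk with center $z_n$ and radius $(1-|z_n|)/2$; note that $\sigma(D_n)\ge d_n^2/16$. Since $|z_n|\to1$, there is an infinite set $S$ of indices for which the $D_n$ are pairwise disjoint. By subharmonicity,
$$\sum_{n\in S}d_n^2|f(z_n)|^p\le16\sum_{n\in S}\int_{D_n}|f|^p\,d\sigma\le16\|f\|_{A^p}^p,\qquad f\in A^p.$$
Together with (b), this shows that $\ell^q(S)\subset\ell^p(S)$. Therefore $q\le p$. \qed

\section*{Appendix. Proof of Theorem A}

Nothing here is new. We use Jones's interpolation formula \cite{J}, as simplified by Vinogradov, Gorin and Khrushchev \cite{VGK}. As before, $d_n=1-|z_n|^2$.

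If $\{z_n\}$ is interpolating, the open mapping theorem gives uniformly bounded $f_n\in H^\infty$ with $f_n(z_n)=1$ and $f_n(z_k)=0$ for $k\ne n$. Then $\sum_nd_n<\infty$, and $1/|B_n(z_n)|\le\|f_n/B_n\|_\infty=\|f_n\|_\infty$.

Conversely, suppose that $\sum_nd_n<\infty$ and $\eta:=\inf_n|B_n(z_n)|>0$. Number the points so that $|z_n|$ is nondecreasing, and set
$$V_n(z)=\sum_{k\ge n}d_k\frac{1+\ov z_kz}{1-\ov z_kz},
\qquad
F_n(z)=\frac{B_n(z)}{B_n(z_n)}\,\frac{d_n^2}{(1-\ov z_nz)^2}\,e^{V_n(z_n)-V_n(z)}.$$
Then $F_n(z_n)=1$ and $F_n(z_k)=0$ for $k\ne n$. The functions
$$v_n(z):=\operatorname{Re}V_n(z)=\sum_{k\ge n}d_k\frac{1-|z_kz|^2}{|1-\ov z_kz|^2}$$
are positive and satisfy $v_n(z)-v_{n+1}(z)\ge d_n^2/|1-\ov z_nz|^2$. For $k\ge n$ we have $1-|z_kz_n|^2\le2d_n$, and $d_kd_n/|1-\ov z_kz_n|^2=1-|\varphi_{z_k}(z_n)|^2$. Since $1-t^2\le2\log(1/t)$ for $0<t\le1$,
$$v_n(z_n)\le2\sum_{k\ge n}\left(1-|\varphi_{z_k}(z_n)|^2\right)\le2+4\log(1/\eta).$$
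With $K:=e^2\eta^{-5}$, it follows that
$$|F_n|\le K(v_n-v_{n+1})e^{-v_n}\le K\left(e^{-v_{n+1}}-e^{-v_n}\right).$$
Summing, we get $\sum_n|F_n|\le K$ on $\D$, and hence almost everywhere on $\T$. So $\sum_nc_nF_n$ lies in $H^\infty$ whenever $\{c_n\}\in\ell^\infty$, and $\{z_n\}$ is interpolating.

Now let $0<p<\infty$ and $\alpha=1$. Given $\{c_n\}\in\ell^p$, put $f=\sum_nc_nk_{z_n}F_n$. The series converges absolutely with locally bounded partial sums, so $f$ is holomorphic, and $d_n^{1/p}f(z_n)=c_n$. Moreover,
$$|f|^p\le K^p\sup_n|c_nk_{z_n}|^p\le K^p\sum_n|c_n|^p|k_{z_n}|^p,$$
whence $f\in H^p$. In the other direction, take $f\in H^p$ and an integer $l\ge1/p$. Applying \eqref{eqn:point} to $fF_n^l$ at $z_n$ gives
$$\sum_nd_n|f(z_n)|^p\le\int_\T|f|^p\sum_n|F_n|^{lp}\,dm\le K^{lp}\|f\|_{H^p}^p.$$
This completes the proof. \qed

\end{document}
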